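\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{The error term in orbit counting for Lavaurs semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantitative Orbit Counting Theorem for the Lavaurs semigroups of simply parabolic inner functions. It involves no Ces\`aro average and does not require the inner function to be one component. The error term is expressed through the size of the neighbourhoods of the singular set. For instance, if the singular set is compact and has upper Minkowski dimension less than one, then the relative error is $O(e^{-c\sqrt R})$.

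We also construct examples which show that our exponents are optimal, on both the polynomial and the stretched exponential scale. In particular, singular sets of dimension less than one do not guarantee a power saving.
\end{abstract}

\section{Introduction}

A holomorphic self-map of the upper half-plane $\HH$ is an {\em inner function} if its vertical boundary values are real almost everywhere. We consider inner functions of the form
\begin{equation}\label{eq:PS}
F(z) = z + T - \int_\RR \frac{d\mu(a)}{z-a}, \qquad T>0,
\end{equation}
where $\mu \ne 0$ is a finite positive singular measure. Up to a reflection, these are the {\em simply parabolic Polya-Szeg\"o inner functions} of O.~Ivrii \cite{ivrii}. We write $\chi = \int_\RR \log F'(x)\,dx$ for the Lyapunov exponent and $F^j$ for the iterates.

\subsection{Lavaurs semigroups}

The conjugacies of Pommerenke and Poggi-Corradini are self-maps $P$ and $\Psi_0$ of $\HH$ with $P\circ F = P+T$ and $F \circ \Psi_0 = \Psi_0(\,\cdot+T)$. Given a {\em Lavaurs phase} $\sigma \in \RR$, set $\Psi = \Psi_0(\,\cdot+\sigma)$ and $L = P \circ \Psi$. The {\em Lavaurs semigroup} $\mathcal G$ consists of the maps $G_{j,0} = F^j$, $j \ge 0$, and
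$$
G_{j,n}(w) = \Psi\bigl(L^{n-1}(P(w)) + jT\bigr), \qquad j \in \ZZ,\quad n \ge 1.
$$
We call $n$ the {\em generation} of $G_{j,n}$. For a bounded interval $I \subset \RR$, we are interested in
$$
\mathcal N_I(z,R) = \#\bigl\{ w \in I\times[e^{-R},1] : g(w) = z \text{ for some } g \in \mathcal G \bigr\}.
$$
Ivrii \cite[Theorems 1.7 and 1.9]{ivrii} showed that if $\chi<\infty$, then for a.e.~$z$, the quantity $e^{-R}\mathcal N_I(z,R)$ converges in the Ces\`aro sense, and that it converges in the ordinary sense if $F$ is also a parabolic one component inner function. The proofs use the ergodicity and mixing of a geodesic flow, following Ivrii and Urba\'nski \cite{laminations}, and give no rate.

\subsection{The error term}

Suppose that the support $\Sigma$ of $\mu$ is compact. We measure its size by
$$
\omega(u) = \bigl|\{x \in \RR: \dist(x,\Sigma)<e^{-u}\}\bigr|, \qquad \Omega(k) = \int_k^\infty \omega(u)\,du,
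$$
and define
$$
\mathcal E(R) = \inf_{k>0}\, \bigl\{ e^{-R/k} + \Omega(k) \bigr\}.
$$

\begin{theorem}\label{main}
Let $F$ be given by (\ref{eq:PS}). Suppose that $\Sigma$ is compact and $\Omega(k) = O(k^{-\alpha})$ for some $\alpha>0$. For every Lavaurs phase, there exist $c>0$ and a set $E \subset \HH$ of logarithmic capacity zero such that
$$
e^{-R}\,\mathcal N_I(z,R) = \frac{|I| \im z}{\chi} + O\bigl(\mathcal E(cR)^{1-\varepsilon}\bigr), \qquad \text{as } R \to\infty,
$$
for every $z \notin E$, every bounded interval $I$ and every $\varepsilon>0$.
\end{theorem}

Nothing is assumed about the distribution of $\mu$ on $\Sigma$. Table \ref{tab} lists the main cases.

\begin{table}[h!]
\centering
\begin{tabular}{|l|l|}
\hline
\textbf{Singular set} & \textbf{Error term} \\ \hline
$\Omega(k) = O(k^{-\alpha})$, \ $\alpha>0$ & $O(R^{-\alpha+\varepsilon})$ \\ \hline
$\Omega(k) = O(\exp(-c'k^{\alpha}))$, \ $0<\alpha\le 1$ & $O(\exp(-cR^{\alpha/(1+\alpha)}))$ \\ \hline
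Upper Minkowski dimension $<1$ & $O(\exp(-c\sqrt R))$ \\ \hline
\end{tabular}
\caption{The error term in Theorem \ref{main}}
\label{tab}
\end{table}

\begin{remark}
(i) The limits in \cite{ivrii} are printed without the factor $\im z$. Conjugating by a dilation shows that it has to be present.

(ii) Let $F$ be a parabolic one component inner function with $\chi<\infty$. Then $\Sigma$ is compact and $F$ is a covering map over a strip around $\RR$, see \cite[Section 8]{ivrii}. Koebe's theorem gives $F'(x) \gtrsim 1/\dist(x,\Sigma)$. Hence the first row of the table applies as soon as $\int_\RR (\log F')^{1+\alpha}dx<\infty$. The same inequality shows that $\mu = \sum e^{-n}\delta_{1/n}$, which belongs to the third row, does not give a one component inner function.

(iii) We obtain no rate under the sole assumption $\chi<\infty$.
\end{remark}

\subsection{Sharpness}

None of the powers of $R$ in Table \ref{tab} can be improved:

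\begin{theorem}\label{sharp}
In each of the following cases, there is a function (\ref{eq:PS}) with a countable compact singular set such that, for a set of pairs $(\sigma,z)$ of positive measure,
$$
\limsup_{R\to\infty}\ \frac{1}{\Xi(R)}\, \Bigl| e^{-R}\mathcal N_{[0,1]}(z,R) - \frac{\im z}{\chi} \Bigr| > 0.
$$

{\em (i)} $\alpha>0$ is arbitrary, $\Omega(k) = O(k^{-\alpha})$ and $\Xi(R) = R^{-\alpha}$.

{\em (ii)} $0<\alpha\le1$ is arbitrary, $\Omega(k) = O(\exp(-ck^\alpha))$ for some $c>0$, and $\Xi(R) = \exp(-6R^{\alpha/(1+\alpha)})$.
\end{theorem}

The obstruction comes from orbits which leave a repelling fixed point through a very fine array of tiny poles. Such an orbit gains a large derivative many times in a row without being thrown off its course.

\subsection{Methods and related work}

We count by means of a Poincar\'e series, as in the works of Lalley \cite{lalley} and Pollicott and Urba\'nski \cite{PU}. For one component inner functions, this approach was developed in \cite{tdf}. Error terms require cancellation between inverse branches, an idea due to Chernov \cite{chernov} and Dolgopyat \cite{dolgopyat}. For Markov systems with bounded distortion, it leads to exponential estimates, see for instance \cite{BV, OW}.

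In our setting, no such Markov structure is available. We discard the orbits that come within $e^{-k}$ of $\Sigma$, and continue the Poincar\'e series of the remaining orbits to a strip of width $c/k$. These two steps account for the two terms in $\mathcal E(R)$. A balance between the precision of an approximation and its rate of mixing also underlies the bound $e^{-c\sqrt t}$ in \cite{chernov}. The width of the strip comes from an exponential moment estimate (Section \ref{sec:visits}), and the cancellation from Littlewood's inequality (Section \ref{sec:cancel}). Theorem \ref{main} is proved in Sections \ref{sec:line} and \ref{sec:plane}, and Theorem \ref{sharp} in Section \ref{sec:examples}.

\section{Background}

In this section, we collect the basic properties of $P$, $\Psi$ and $L$. After a dilation, we may assume that $T=1$. We write $\TT = \RR/\ZZ$, $d(w) = \dist(w,\Sigma)$ and $U_u = \{x \in \RR : d(x)<e^{-u}\}$. The hypotheses of Theorem \ref{main} are in force. In particular, $|\Sigma|=0$ and $\sum_l \omega(l)<\infty$.

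\subsection{Parabolic inner functions}

Let $p_\zeta$ be the Poisson kernel of $\HH$ at $\zeta$. The Green's function $\Gamma$ of $\HH$ satisfies
\begin{equation}\label{eq:green}
\frac{2\im w\im\zeta}{|w-\overline\zeta|^2} \le \Gamma(w,\zeta) \le \frac{2\im w\im\zeta}{|w-\zeta|^2}.
\end{equation}
Suppose $g$ is an inner function with angular derivative 1 at infinity. Denote by $g_*$ the push-forward of densities on $\RR$. By L\"owner's lemma, $g_*p_\zeta = p_{g(\zeta)}$ and $g_*1=1$, see \cite{DM}. We will use Littlewood's inequality in the two forms
\begin{equation}\label{eq:littlewood}
\sum_{g(w)=z}\Gamma(w,\zeta) \le \Gamma(z,g(\zeta)), \qquad \sum_{g(w)=z}\im w\le \im z.
\end{equation}
By Frostman's theorem, equality holds for $z$ outside a set of capacity zero, see \cite[Appendix C]{ivrii}. Finally, the Herglotz representation of $g$ shows that
\begin{equation}\label{eq:shadow}
g'(x) \ge \frac{\im g(w)}{2\im w}, \qquad x \in I_w := [\re w-\im w,\ \re w+\im w],
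\end{equation}
since $|x-a|^2\le 2|w-a|^2$ for all real $a$.

\subsection{The Lavaurs map}

As $F$ is analytic near infinity, it has Fatou coordinates $\Phi_\pm$ on half-planes $\{\pm\re z>A\}$, see \cite[\S10]{milnor}. They are univalent and real on the real axis, and we normalize them by
\begin{equation}\label{eq:fatou}
\Phi_\pm(z) = z+\mu(\RR)\log(\pm z)+o(1), \qquad \re z\to\pm\infty.
\end{equation}
In particular, $\Phi_\pm'\to1$. Up to real translations, which only relabel $\sigma$, we have
$$
P(w) = \Phi_+(F^n(w))-n, \qquad \Psi_0(u) = F^n(\Phi_-^{-1}(u-n)),
$$
for all large $n$. Both maps have angular derivative 1 at infinity \cite[Section 4]{ivrii}. We order the {\em extended orbit} $\{G_{j,n}(w)\}$ first by $n$ and then by $j$. Heights increase strictly along it.

The map $\Psi$ is analytic and real at a.e.~real point, so it is inner. For $f\ge0$ on $\RR$, put
$$
[f](y) = \sum_{j\in\ZZ} f(\Psi(y+j)), \qquad\text{so that}\qquad \int_\TT [f] = \int_\RR f.
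$$
Taking $f$ to be the indicator of a long interval, we see that a.e.~orbit $\Psi(y+j)$ tends to $+\infty$. Hence $P$ and $L$ are inner, and are analytic at a.e.~real point. By the chain rule,
$$
\varphi := \log L' = [\log F'], \qquad \int_\TT\varphi=\chi.
$$
We write $S_r = \log (L^r)'$. The map $L$ commutes with $u \to u+1$. Let $\LL$ be its transfer operator on $\TT$, so that $\LL1=1$. From now on, $P_*$ denotes the push-forward from $\RR$ to $\TT$.

The function $\im L(u)-\im u$ is positive, harmonic and periodic, and it tends to $\pi\mu(\RR)$ as $\im u\to\infty$ by \cite[Lemma 4.4]{ivrii}. Harnack's inequality gives a constant $\Lambda>1$, depending only on a lower bound for $\mu(\RR)$, such that
\begin{equation}\label{eq:expansion}
\im L(u)\ge \im u+(\Lambda-1)\min(\im u,1), \qquad L'\ge\Lambda \ \text{ on } \RR.
\end{equation}
If $\im\zeta=\Lambda^{-r/2}$, then $\im L^r(\zeta)\ge cr$, so $\LL^r$ maps the periodic Poisson kernel at $\zeta$ to $1+O(e^{-cr})$. Approximating a Lipschitz function $h$ by its Poisson integral at this height, we get
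\begin{equation}\label{eq:mixing}
\Bigl\|\LL^rh-\int_\TT h\Bigr\|_\infty\le Ce^{-cr}\Lip h.
\end{equation}
In particular, $L$ is ergodic on $\TT$.

\subsection{Inverse branches}

When applied to a point, a composition of the maps $F$, $P$, $\Psi$ traces a piece of an extended orbit. Here $P$ at $w$ traces the points $F^j(w)$, $j\ge0$, which for real $w$ are required to tend to $+\infty$, while $\Psi$ at $u$ traces the points $\Psi(u-j)$, $j\ge1$.

\begin{lemma}\label{branches}
Let $g$ be such a composition and $0<\delta\le1$. Suppose that the points traced by $g$ at $w$ lie in $\{d\ge\delta,\ |\im|\le\delta/10\}$. Then the branch of $g^{-1}$ which takes $g(w)$ to $w$ extends univalently to $D(g(w),\delta/4)$. This branch and all the intermediate branches are 1-Lipschitz and map real points to real points.
\end{lemma}

\begin{proof}
Let $v$ be one of the traced points. For $v' \in D(v,\delta/4)$ and $a\in\Sigma$, we have $|\im v'|\le|v'-a|/2$, so $\re (v'-a)^{-2}>0$. Therefore, $\re F'\ge1$ on this disk and $F$ expands distances there. This proves the lemma for the iterates of $F$. For $P$ and $\Psi$, let $n\to\infty$ in their definitions and use that $\Phi_\pm'\to1$. The conclusion is preserved under composition.
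\end{proof}

\section{Visits to the singular set}\label{sec:visits}

In this section, we control the derivative along orbits which stay at distance about $e^{-k}$ from $\Sigma$. Let $b(x)=1/(1+x^2)$. Since $F'\le1+\mu(\RR)/d^2$, we have $\log F'\le Cb+2\sum_{l\ge0}1_{U_l}$. For an integer $k\ge1$, set
$$
\psi=Cb+2\sum_{l=0}^k1_{U_l}, \qquad A_r=\sum_{i<r}[\psi]\circ L^i, \qquad A_+=\sum_{j\ge0}\psi\circ F^j.
$$
Then $\log F'\le\psi$ outside $U_{k+1}$, and
\begin{equation}\label{eq:excess}
\int_\TT(S_r-A_r)_+\le 2r\,\Omega(k).
\end{equation}

\begin{lemma}\label{moment}
There are constants $c,C>0$, independent of $k$ and $r$, such that
$$
\LL^r\bigl(e^{cA_r/(k+r)}\bigr)\le2 \qquad\text{and}\qquad P_*\bigl(b\,e^{cA_+/k}\bigr)\le C \qquad \text{a.e.~on }\TT.
$$
\end{lemma}

\begin{proof}
{\em Step 1. First moments.} Let $u=\min(l,i\log\Lambda)$. The set $U_l\subset U_u$ is covered by $Ce^u\omega(u)$ intervals of length $e^{-u}$. The indicator of each of them is at most $Ce^{-u}p_\zeta$ for a point $\zeta$ of height $e^{-u}$. By (\ref{eq:expansion}), $\im L^i(P(\zeta))\ge1$. Therefore,
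$$
\|\LL^iP_*1_{U_l}\|_\infty\le C\omega(u)\le C\bigl(\omega(l)+\omega(i\log\Lambda)\bigr).
$$
As $\omega$ is summable and $P_*b$ is bounded,
\begin{equation}\label{eq:first}
\sum_{i<r}\|\LL^iP_*\psi\|_\infty\le C(k+r).
\end{equation}
Let $\mathcal U_r=\sum g_*$, where the sum is over the elements of $\mathcal G$ of generation at most $r$. The function $\mathcal U_0b$ is a multiple of the sum of the Poisson kernels along one forward orbit. This orbit has bounded height and its steps tend to 1, so $\mathcal U_0b\le C$ and $\mathcal U_0\psi\le Ck$. For $n\ge1$, we have $\sum_j(G_{j,n})_*\psi=\Psi_*(\LL^{n-1}P_*\psi)$. Since $\Psi_*1=1$, it follows that
\begin{equation}\label{eq:first2}
\|\mathcal U_r\psi\|_\infty\le C(k+r).
\end{equation}

{\em Step 2. Higher moments.} We follow the argument of Khasminskii \cite{khas}. The power $A_r^p$ is at most $p!$ times the sum of $\psi(x_1)\cdots\psi(x_p)$ over the weakly ordered $p$-tuples of points traced by $L^r$. In any given generation, summing over the position of $x_1$ produces Lebesgue measure on $\RR$. Each further point is the image of the previous one under an element of $\mathcal G$ of generation less than $r$, and the endpoint is $L^i(P(x_p))$ for some $i<r$. These elements and $i$ determine the generation of $x_1$. Hence, by (\ref{eq:first}) and (\ref{eq:first2}),
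$$
\LL^r(A_r^p)\le p!\sum_{i<r}\LL^iP_*\bigl(\psi\,\mathcal U_r(\psi\cdots\mathcal U_r\psi)\bigr)\le p!\,\bigl(C(k+r)\bigr)^p.
$$
In the same way, $P_*(bA_+^p)\le p!\,P_*(\psi\,\mathcal U_0(\psi\cdots\mathcal U_0b))\le Cp!\,(Ck)^p$. It remains to sum the exponential series.
\end{proof}

\section{Cancellation between inverse branches}\label{sec:cancel}

In this section, we study the operators $\mathcal M_th=\LL(e^{-it\varphi}h)$, $t\in\RR$.

\subsection{The non-linearity of an inverse orbit}

Let ${\bf y}=(y_{-r})_{r\ge0}$ be a random inverse orbit of $L:\RR\to\RR$, and let $\beta_r$ be the branch of $L^{-r}$ which takes $y=y_0$ to $y_{-r}$. The point $y$ is uniform in $[0,1)$, and given $y$, the branch $\beta_r$ has probability $\beta_r'(y)$. Modulo 1, this is the natural extension of $L$. We write $\mathbb P_y$ and $\mathbb E_y$ for conditioning on $y$. Put
$$
\xi_r=(\beta_r-y_{-r})/\beta_r'(y).
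$$

\begin{lemma}\label{radius}
Almost surely, there is a radius $\varrho=\varrho({\bf y})>0$ such that all $\beta_r$ are univalent on $D(y,\varrho)$ and the $\xi_r$ converge uniformly there to a limit $\xi_{\bf y}$.
\end{lemma}

\begin{proof}
The orbit traced by $L$ at $y_{-j-1}$ meets $U_u$ with probability at most $\omega(u)$. By the Borel-Cantelli lemma and Lemma \ref{branches}, the branch of $L^{-1}$ from $y_{-j}$ to $y_{-j-1}$ is univalent on a disk of radius $c({\bf y})\Lambda^{-j/4}$. By Koebe's theorem, on a concentric disk of comparable size, its derivative is at most $\Lambda^{-1/2}$ in modulus and its non-linearity is $O(\Lambda^{j/4})$. Hence these branches can be composed on a fixed disk around $y$. There, $\beta_r''/\beta_r'$ is a partial sum of a series with terms $O(\Lambda^{-j/4})$.
\end{proof}

\begin{lemma}\label{nonlinear}
The non-linearity $N({\bf y})=\xi_{\bf y}''(y)$ does not agree almost surely with a function of $y$ alone.
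\end{lemma}

\begin{proof}
Suppose that $N({\bf y})=N_0(y)$ almost surely.

{\em Step 1. The germ of $\xi_{\bf y}$ depends only on $y$.} We have $\beta_r''/\beta_r'(y)\to N_0(y)$ in probability. Fix a real $u$. On the event $\varrho>2|u|$, continuation maps branches at $y$ injectively to branches at $y+u$, and changes their probabilities by a bounded factor. Therefore, $\xi_{\bf y}''/\xi_{\bf y}'(y+u)=N_0(y+u)$ almost surely on this event. Taking $u=1,\frac12,\frac13,\dots$ and applying the identity theorem proves the claim.

{\em Step 2. The germ is affine.} Fix a typical $y$ and call the germ $\xi$. As in \cite{laminations}, consider the rescaled iterates $H_r(\zeta)=L^r(y_{-r}+\beta_r'(y)\zeta)$. They converge to $\xi^{-1}$ near 0. By Vitali's theorem, they also converge in $\HH$, to a limit $H$ which does not depend on ${\bf y}$. Let $B$ be a disk around 0 on which $H$ is univalent, and let $\zeta\in B\cap\HH$.

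Almost surely, $H_r\to H$ uniformly near the segment $[0,\zeta]$. Thus for large $r$, the branch $\beta_r$ continues along the arc $H([0,\zeta])$ to a point $w$ with
$$
L^r(w)=H(\zeta), \qquad \im w=\beta_r'(y)\,(\im\zeta+o(1)).
$$
By uniqueness of lifts, different branches lead to different points $w$. The numbers $\beta_r'(y)$ add up to 1, so (\ref{eq:littlewood}) and Egorov's theorem give $\im\zeta\le\im H(\zeta)$. The function $H(\zeta)-y-\zeta$ is $O(\zeta^2)$ and has non-negative imaginary part on $B\cap\HH$, so it vanishes identically.

{\em Step 3.} We have shown that $N=0$ almost surely. By the chain rule, $N({\bf y})=\beta_1''/\beta_1'(y)+\beta_1'(y)N({\bf y}')$, where ${\bf y}'$ is the shifted orbit. Hence $L''=0$ a.e. As $L$ is analytic on some interval, it is a real translation, which contradicts (\ref{eq:expansion}).
\end{proof}

\subsection{A contraction estimate}

\begin{lemma}\label{contraction}
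There are $\gamma,t_*>0$ such that for all large $m$,
$$
\Bigl\|\frac1m\sum_{r=m}^{2m-1}\mathcal M_t^rh\Bigr\|_1\le1-\gamma
$$
whenever $|t|\ge t_*/m$, $\|h\|_\infty\le1$ and $\Lip h\le\Lambda^m$.
\end{lemma}

\begin{proof}
Let $r\ge m$, $0<\delta<1$ and $|u|\le\delta/2$. The branches at $y$ which are univalent on $D(y,\delta)$ continue to $y+u$, and their probabilities change by a factor $1+O(|u|/\delta)$. The other branches at $y+u$ therefore have total probability at most $\mathbb P_y(\varrho<\delta)+O(|u|/\delta)$. With $X=e^{-itS_r(y_{-r})}h(y_{-r})$, this gives
\begin{equation}\label{eq:shift}
\mathcal M_t^rh(y+u)=\mathbb E_y\bigl[1_{\varrho\ge\delta}\,X\,\xi_r'(y+u)^{it}\bigr]+O\bigl(\mathbb P_y(\varrho<\delta)+|u|/\delta\bigr).
\end{equation}
Here, $\log\xi_r'(y+u)=u\,\xi_r''(y)+O(u^2/\delta^2)=O(|u|/\delta)$.

{\em Step 1. Large frequencies.} Fix $V>0$ and take $u=v/t$, $0\le v\le V$ and $\delta=|t|^{-1/4}$. By (\ref{eq:shift}),
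$$
\mathcal M_t^rh(y+v/t)=\mathbb E_y[Xe^{ivN}]+o(1) \quad\text{in }L^2(dy),
$$
uniformly in $h$ and $v$, as $|t|,r\to\infty$. We square, integrate in $y$ and average in $v$. If $N,N'$ are the non-linearities of two conditionally independent inverse orbits of the same point, we obtain
$$
\|\mathcal M_t^rh\|_2^2\le\mathbb E\min\Bigl(1,\frac{2}{V|N-N'|}\Bigr)+o(1).
$$
As $V\to\infty$, the expectation tends to $\mathbb P(N=N')$, which is less than 1 by Lemma \ref{nonlinear}. Hence there are $t_0$ and $0<\gamma<1/2$ such that $\|\mathcal M_t^rh\|_2\le1-\gamma$ for $|t|\ge t_0$ and large $r$.

{\em Step 2. Eigenfunctions.} Suppose that $\mathcal M_tf=f$, where $t\ne0$ and $f\ne0$ is bounded. Then $|f|\le\LL|f|$, so $|f|$ is constant, say 1. Equality in the triangle inequality gives $f\circ L=e^{-it\varphi}f$, and so $\mathcal M_{jt}f^j=f^j$ for every power $f^j$. Choose $j$ with $|jt|\ge t_0$ and approximate $f^j$ in $L^2$ by a Lipschitz function bounded by 1. This contradicts Step 1.

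{\em Step 3. Bounded frequencies.} If the lemma fails, then there is a sequence with $m\to\infty$, $|t|\le t_0$ and $m|t|\to\infty$, along which the averages $f_m$ have $L^1$ norm at least $1/2$. They satisfy $|f_m|\le1$ and $|\mathcal M_tf_m-f_m|\le2/m$. By (\ref{eq:shift}) and the Kolmogorov-Riesz theorem, they are precompact in $L^1$. Passing to a subsequence, $t\to t_\infty$ and $f_m\to f\ne0$, with $\mathcal M_{t_\infty}f=f$. By Step 2, $t_\infty=0$, so $f$ is a constant. But then
$$
O\Bigl(\frac1{m|t|}\Bigr)=\int_\TT\frac{e^{-it\varphi}-1}{t}\,f_m\ \longrightarrow\ -i\chi f\ne0,
$$
which is impossible.
\end{proof}

\section{Counting on the real line}\label{sec:line}

In this section, we count real pre-images whose orbits avoid a small neighbourhood of $\Sigma$. Let $k$ be a large integer and
$$
\epsilon_k=\Omega(k/2)\ge\max\bigl(\Omega(k),\ k\omega(k)/2,\ e^{-k}\bigr).
$$
Choose $\vartheta:\RR\to[0,1]$ with $\Lip\vartheta\le2e^k$, equal to 0 on $\{d\le e^{-k}/2\}$ and to 1 on $\{d\ge e^{-k}\}$. Let $\Theta_r$ and $\Theta_+$ be the products of $\vartheta$ over the points traced by $L^r$ and $P$ respectively. Then $S_r\le A_r$ where $\Theta_r>0$, and $\log P'\le A_+$ where $\Theta_+>0$.

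Fix a bounded interval $I_0$. Let $f:\RR\to[0,1]$ be supported in $I_0$, with $\Lip f\le e^k$. For $y\in\TT$, define
$$
n_f(y,S)=\sum f(x)\,\Theta_+(x)\,\Theta_r(P(x)),
$$
where the sum is over $r\ge0$ and $x\in\RR$ with $L^r(P(x))\equiv y$ and $(L^r\circ P)'(x)\le e^S$.

\begin{theorem}\label{line}
There is a function $q=q_k:\TT\to[0,1]$ with $\Lip q\le e^{3k}$ and $\int_\TT(1-q)\le C\epsilon_k$, such that
$$
e^{-S}n_f(y,S)=\frac{q(y)}{\chi}\int_\RR f+O\Bigl(ke^{-cS/k}+\frac Sk\,\epsilon_k^{1-\varepsilon}\Bigr)
$$
for all $y\in\TT$ and $k\le S\le k^2$. The constant $c>0$ depends only on $F$ and $\sigma$, while the implied constant also depends on $I_0$ and $\varepsilon$.
\end{theorem}

\subsection{The truncated transfer operator}

Let $m=C_0k$, where the integer $C_0$ is so large that $\Lambda^m\ge e^{6k}$ and the factor $Ce^{-cm}$ in (\ref{eq:mixing}) is at most $e^{-4k}$. Define
$$
\LL_\lambda h=\LL(\Theta_1e^{-\lambda\varphi}h), \qquad Q_\lambda=\frac1m\sum_{r=m}^{2m-1}\LL_\lambda^r, \qquad \rho_\lambda=P_*\bigl(f\,\Theta_+\,(P')^{-\lambda}\bigr).
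$$
We use the norm $\|h\|_*=\|h\|_\infty+e^{-3k}\Lip h$ and let $\lambda$ range over the rectangle
$$
\mathcal R=\{|\re\lambda|\le\theta/m,\ |\im\lambda|\le e^k\}.
$$
Here $0<\theta<1$ is so small that $\LL^r(e^{8\theta A_r/m})\le2$ for $r\le2m$ and $P_*(be^{8\theta A_+/m})\le C$, see Lemma \ref{moment}. The constants below do not grow if $\theta$ is decreased, until we fix it in Lemma \ref{pole}. Terms $o(1)$ refer to $k\to\infty$.

\begin{lemma}\label{LY}
For $\lambda\in\mathcal R$ and $r\le2m$, the operator $\LL_\lambda^r$ and the function $\rho_\lambda$ are holomorphic in $\lambda$ and uniformly bounded in the norm $\|\cdot\|_*$. Moreover, if $\|h\|_*\le1$ and $t=\im\lambda$, then
\begin{gather}
e^{-3k}\Lip(Q_\lambda h)=o(1), \qquad \|Q_\lambda h-Q_{it}h\|_\infty\le Cm|\re\lambda|, \label{eq:LY1}\\
\|Q_{it}h\|_\infty\le\|h\|_1+o(1), \qquad \|Q_\lambda h\|_\infty\le C\|h\|_2+o(1). \label{eq:LY2}
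\end{gather}
\end{lemma}

\begin{proof}
The bounds in the supremum norm follow from Lemma \ref{moment}. For (\ref{eq:LY2}), we also use the Cauchy-Schwarz inequality and apply (\ref{eq:mixing}) to $|h|$ and $|h|^2$.

By Lemma \ref{branches}, a branch of $L^{-r}$ with $\Theta_r>0$ is univalent on a disk of radius $e^{-k}/8$. It can therefore be continued along the real line for as long as $\Theta_r$ stays positive, and we may differentiate the series for $\LL_\lambda^rh(y)$ termwise. The traced points move with speed at most 1, and at most $A_r$ of them lie where $\vartheta'\ne0$. Koebe's theorem and Lemma \ref{moment} give
$$
\Lip(\LL_\lambda^rh)\le Cme^k(1+|\lambda|)\|h\|_\infty+C\Lambda^{-r}\Lip h.
$$
The differentiated series converges absolutely in $L^1$, so the series itself converges uniformly and represents $\LL^r_\lambda h$ at every point. The same argument gives $\Lip\rho_\lambda\le Cme^k(1+|\lambda|)$. Holomorphy follows from pointwise holomorphy and these bounds.
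\end{proof}

We take $q=Q_01$. Since $\int_\TT(1-\Theta_r)\le r\omega(k)$, it has the properties stated in Theorem \ref{line}. More generally,
\begin{equation}\label{eq:weight}
\|\Theta_re^{-\lambda S_r}-1\|_1\le C(\epsilon_k+m|\lambda|), \qquad r\le2m,\quad\lambda\in\mathcal R.
\end{equation}

\subsection{The Poincar\'e series}

For $\re\lambda>0$, the Poincar\'e series is
$$
Z_\lambda(y)=\int e^{-(1+\lambda)S}\,dn_f(y,S)=\sum_{r\ge0}\LL_\lambda^r\rho_\lambda(y).
$$
Telescoping shows that
$$
(1-Q_\lambda)Z_\lambda=B_\lambda:=\frac1m\sum_{r=m}^{2m-1}\sum_{i<r}\LL_\lambda^i\rho_\lambda.
$$
By Lemma \ref{LY}, $\|B_\lambda\|_*\le Cm$ on $\mathcal R$.

\begin{lemma}\label{pole}
If $\theta$ is small and $k$ is large, then $Z_\lambda$ extends meromorphically to $\mathcal R$, with $\|Z_\lambda\|_\infty\le Cm$ on $\partial\mathcal R$. Its only possible pole $\lambda_0$ is simple and satisfies $\re\lambda_0\le0$ and $m|\lambda_0|\le C\epsilon_k$. The residue is
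$$
\frac{q(y)}\chi\int_\RR f+O(\epsilon_k^{1-\varepsilon}), \qquad\text{uniformly in }y.
$$
\end{lemma}

\begin{proof}
{\em Step 1. The range $|\im\lambda|\ge t_*/m$.} Let $\|h\|_*\le1$. Removing the weights $\Theta_r$ changes $Q_{it}h$ by $o(1)$ in $L^1$, so $\|Q_{it}h\|_1\le1-\gamma+o(1)$ by Lemma \ref{contraction}. By (\ref{eq:LY1}) and (\ref{eq:LY2}), $\|Q_\lambda^2\|_*\le1-\gamma+C\theta+o(1)$. For small $\theta$, the inverse of $1-Q_\lambda$ is therefore uniformly bounded.

{\em Step 2. The range $|\im\lambda|\le t_*/m$.} Write $\lambda=\zeta/m$. By the ergodic theorem, $\Theta_re^{-\lambda S_r}-e^{-\lambda\chi r}\to0$ in measure, uniformly in $\zeta$ and $m\le r<2m$. These functions are bounded in $L^4$, so they tend to 0 in $L^2$. Together with (\ref{eq:mixing}), this gives
$$
\Bigl\|Q_\lambda h-\kappa(\zeta)\int_\TT h\Bigr\|_2=o(1)\|h\|_*, \qquad \kappa(\zeta)=\int_1^2e^{-\chi\zeta s}\,ds.
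$$
Let $M_\lambda h=Q_\lambda(h-\int h)$. Then $\|M_\lambda h\|_2=o(1)\|h\|_*$, and so $\|M_\lambda^2\|_*=o(1)$ by Lemma \ref{LY}. Hence $1-M_\lambda$ has a uniformly bounded inverse. As $Q_\lambda-M_\lambda$ has rank one,
\begin{equation}\label{eq:rankone}
Z_\lambda=(1-M_\lambda)^{-1}B_\lambda+\frac{v_\lambda}{\Delta(\lambda)}\int_\TT(1-M_\lambda)^{-1}B_\lambda,
\end{equation}
where $v_\lambda=(1-M_\lambda)^{-1}Q_\lambda1$ and $\Delta(\lambda)=1-\int v_\lambda$. Since $v_\lambda=Q_\lambda1+M_\lambda v_\lambda$, we have $\Delta(\zeta/m)\to1-\kappa(\zeta)$ uniformly.

On the imaginary axis, $1-\kappa$ has a simple zero at the origin and no other zeros. We fix $\theta$ so small that the same holds for $|\re\zeta|\le\theta$, $|\im\zeta|\le t_*$. By Rouch\'e's theorem, $\Delta$ has a single simple zero $\lambda_0$, with $m|\lambda_0|\le C|\Delta(0)|$. Furthermore, $|\Delta|\ge c$ when $|\re\lambda|=\theta/m$.

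{\em Step 3. The residue.} Put $h_\lambda=1+v_\lambda-\int v_\lambda$. Then $v_\lambda=Q_\lambda h_\lambda$ and $\int h_\lambda=1$, so
\begin{equation}\label{eq:Delta}
\Delta(\lambda)=\frac1m\sum_{r=m}^{2m-1}\int_\TT(1-\Theta_re^{-\lambda S_r})\,h_\lambda.
\end{equation}
By (\ref{eq:weight}), $\Delta(0)=O(\epsilon_k)$, and so $m\lambda_0=O(\epsilon_k)$. The function $v=v_{\lambda_0}=h_{\lambda_0}$ is fixed by $Q_{\lambda_0}$, which forces $\re\lambda_0\le0$. From (\ref{eq:weight}) and (\ref{eq:mixing}), we get $\|v-1\|_1\le C\epsilon_k$. Using Lemma \ref{moment}, and (\ref{eq:mixing}) for $|v-1|$, we see that at every point,
$$
|v-q|\le|(Q_{\lambda_0}-Q_0)v|+|Q_0(v-1)|\le C\epsilon_k.
$$

We now differentiate (\ref{eq:Delta}) at $\lambda_0$. By Cauchy's estimate, $\|\partial_\lambda h_\lambda\|_\infty\le Cm$ there, so the terms containing $\partial_\lambda h_\lambda$ contribute $O(m\epsilon_k)$. The other terms are $\int S_r(1+Y_r)$, where $Y_r=\Theta_re^{-\lambda_0S_r}v-1$. We have $\|Y_r\|_1\le C\epsilon_k$, $\|Y_r\|_2\le C$ and $\|A_r\|_p\le C_pm$ for all $p<\infty$. H\"older's inequality gives $\int A_r|Y_r|\le Cm\epsilon_k^{1-\varepsilon}$. Where $S_r>A_r$, we have $Y_r=-1$, and (\ref{eq:excess}) applies. With $\overline r=(3m-1)/2$, we conclude that
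$$
\Delta'(\lambda_0)=\overline r\,\bigl(\chi+O(\epsilon_k^{1-\varepsilon})\bigr).
$$
Finally, $|\int M_{\lambda_0}h|\le C\epsilon_k\|h\|_\infty$ by (\ref{eq:weight}). Also, $\int\rho_{\lambda_0}=\int f+O(\epsilon_k)$ by Lemma \ref{moment} and the bound $\mathcal U_0b\le C$. Thus the integral in (\ref{eq:rankone}) at $\lambda_0$ equals
$$
\int_\TT B_{\lambda_0}+O(m\epsilon_k)=\overline r\,\Bigl(\int_\RR f+O(\epsilon_k)\Bigr).
$$
The last three displays give the residue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Let $\eta=e^{-\theta S/(3m)}$ and $\widetilde n(S')=\eta^{-2}\int_0^\eta\!\int_0^\eta n_f(y,S'+u+v)\,du\,dv$. By monotonicity, $\widetilde n(S-2\eta)\le n_f(y,S)\le\widetilde n(S)$. For $S'=S$ and $S'=S-2\eta$, we use the inversion formula
$$
e^{-S'}\widetilde n(S')=\frac1{2\pi i}\int_{\re\lambda=\theta/(C_0S)}Z_\lambda(y)\,\frac{(e^{\eta(1+\lambda)}-1)^2}{\eta^2(1+\lambda)^3}\,e^{\lambda S'}\,d\lambda.
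$$
On this line, $|Z_\lambda|\le CS$ because $L'\ge\Lambda$. We push the part of the line inside $\mathcal R$ to the left side of $\mathcal R$. The integral over the new contour is
$$
O\bigl(\eta^{-2}(me^{-\theta S/m}+Se^{-2k})\bigr)=O(k\eta),
$$
since $S\le k^2$. The pole contributes the residue from Lemma \ref{pole}, multiplied by $1+O(\eta+S|\lambda_0|)$. The theorem follows.
\end{proof}

\section{Counting in the upper half-plane}\label{sec:plane}

In this section, we deduce Theorem \ref{main}. For $z\in\HH$, let $\mathcal A(z)$ be the set of its pre-images under $\mathcal G$. Each $w\in\mathcal A(z)$ is mapped to $z$ by exactly one element of $\mathcal G$, so it has a well-defined generation. Let $W_n\subset\HH/\ZZ$ be the projection of $(\Psi\circ L^n)^{-1}(z)$. This projection is injective, the sets $W_n$ are disjoint and $W_{n+1}=L^{-1}(W_n)$. A point $w$ belongs to $\mathcal A(z)$ and has generation $n+1$ if and only if $P(w)\in W_n$.

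\subsection{Two a priori estimates}

We call $z$ {\em regular} if it is not a critical value of any $g\in\mathcal G$ or any $\Psi\circ L^n$, and $\sum_{W_n}\im u=\im z$ for all $n$. The other points form a set of capacity zero. For regular $z$, the second inequality in (\ref{eq:littlewood}) must be an equality at each intermediate pre-image.

A {\em path} is a sequence $u_n\in W_n$, $n\ge0$, with $L(u_{n+1})=u_n$. As in \cite[Section 3]{laminations}, there is a measure on paths which gives mass $\im u$ to those containing $u$. We say that a path {\em passes through} the points $\Psi(u_n+j)$. The paths which pass through $w\in\mathcal A(z)$ have mass $\im w$.

\begin{lemma}\label{apriori}
Let $z$ be regular and let $\mathcal X$ be a set of paths of mass $M$. There are at most $Ce^RM$ points $w\in\mathcal A(z)\cap(I_0\times[e^{-R},1])$ such that every path through $w$ belongs to $\mathcal X$.
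\end{lemma}

\begin{proof}
On $I_0\times(0,1]$, the map $F$ multiplies heights by at least $1+c$. Hence a path passes through $I_0\times[e^{-l-1},e^{-l}]$ at most $C$ times. The heights of the points in question which lie in this band add up to at most $CM$, so there are at most $Ce^lM$ of them. Now sum over $l\le R$.
\end{proof}

We say that $w$ has {\em level} $l$ if $e^{-l-1}<\im w\le e^{-l}$. Let $\nu$ be a probability measure with compact support in $\HH$ and bounded Green potential.

\begin{lemma}\label{carleson}
For every $l\ge0$ and every function $h\ge0$ on $\RR$,
$$
\int\sum_{w\in\mathcal A(z)\text{ of level }l}\Bigl(\int_{I_w}h\Bigr)\,d\nu(z)\le C\int_\RR h.
$$
The same holds with $\bigcup_nW_n$ and $\TT$ in place of $\mathcal A(z)$ and $\RR$.
\end{lemma}

\begin{proof}
The points $w$ of level $l$ for which $I_w$ contains a given $x$ lie in a hyperbolic ball $B$ of bounded radius, with some center $\zeta$. It is enough to show that $\int\#(\mathcal A(z)\cap B)\,d\nu\le C$. By (\ref{eq:littlewood}), each $g\in\mathcal G$ contributes at most $C\int\Gamma(z,g(\zeta))\,d\nu\le C$. By the Schwarz lemma, it contributes only if $g(\zeta)$ lies in a fixed compact set. On this set, $F$ raises heights by a definite amount, so the extended orbit of $\zeta$ visits it a bounded number of times. For the second statement, use the maps $\Psi(L^n(\cdot)+j)$.
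\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $R_0$ be a large power of 2 and let $k$ be an integer with $2\sqrt{R_0}\le k\le R_0/4$. The estimates below are uniform in $R\in[R_0,2R_0]$, in regular $z\in\operatorname{supp}\nu$, and in intervals $I$ whose 1-neighbourhood lies in $I_0$.

\medskip

{\em Step 1. Cutting at a generation.} Let $m\le n<2m$. By (\ref{eq:expansion}), the points of $W_n$ have height at most $C\Lambda^{-m}\le e^{-5k}$. Let $W_n'$ consist of those of height at least $e^{-R_0/2}$, and let $\mathcal D_n$ be the sum of the heights of the others. For $u\in W_n'$, let $\mathcal N(u)$ be the number of $w\in I\times[e^{-R},1]$ with $L^r(P(w))\equiv u$ for some $r\ge0$.

Any other point counted by $\mathcal N_I(z,R)$ either has height at least $e^{-R_0/2}$, or lies only on paths with $u_n\notin W_n'$. By Lemma \ref{apriori},
\begin{equation}\label{eq:cut}
\mathcal N_I(z,R)=\sum_{u\in W_n'}\mathcal N(u)+O(e^{R_0/2}+e^R\mathcal D_n).
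\end{equation}

{\em Step 2. Comparison with the real line.} Choose functions $f^\pm$ as in Section \ref{sec:line} with $\int f^\pm=|I|+O(e^{-k})$, such that $f^+=1$ on the $e^{-k}$-neighbourhood of $I$ and $f^-=0$ on the $e^{-k}$-neighbourhood of $\RR\setminus I$. For $u\in W_n'$, put $y=\re u$ and $S=R+\log\im u$.

By Lemma \ref{branches}, each term of $n_{f^-}(y,\cdot)$ with positive weight defines a branch of $(L^r\circ P)^{-1}$ on $D(y,e^{-k}/8)$. It takes $y$ to $x$, and $u$ to a point $w$ with
$$
|w-x|\le e^{-5k}, \qquad \im w=\frac{\im u}{(L^r\circ P)'(x)}\,\bigl(1+O(e^{-4k})\bigr).
$$
Conversely, suppose that $w$ is counted by $\mathcal N(u)$ and the orbit traced from $w$ to $u$ stays in $\{d\ge2e^{-k}\}$. By the same lemma, $w$ arises in this way from a real point $x$ with $\Theta_+(x)\Theta_r(P(x))=1$. Both correspondences are injective. Hence
$$
n_{f^-}(y,S-e^{-k})\le\mathcal N(u)\le n_{f^+}(y,S+e^{-k})+\mathcal N^{\rm bad}(u),
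$$
where $\mathcal N^{\rm bad}(u)$ counts the points whose orbit enters $\{d<2e^{-k}\}$. By Lemma \ref{apriori}, $\sum_u\mathcal N^{\rm bad}(u)\le Ce^R\mathcal B$, where
$$
\mathcal B=\sum\bigl\{\im v:v\in\mathcal A(z),\ d(v)<2e^{-k},\ \im v\ge e^{-2R_0}\bigr\}.
$$
Put $\mathcal K_n=\sum_{u\in W_n'}(1-q(\re u))\im u$. We insert Theorem \ref{line} into (\ref{eq:cut}), use that $\sum_{W_n}\im u=\im z$, and average over $n$. The result is
\begin{equation}\label{eq:total}
\Bigl|\frac{\mathcal N_I(z,R)}{e^R}-\frac{|I|\im z}\chi\Bigr|\lesssim ke^{-cR_0/k}+\frac{R_0}k\epsilon_k^{1-\varepsilon}+\mathcal B+\frac1m\sum_{n=m}^{2m-1}(\mathcal K_n+\mathcal D_n).
\end{equation}

{\em Step 3. Integration in $z$.} We apply Lemma \ref{carleson} at each level. For the points $v$ in the definition of $\mathcal B$, we have $I_v\subset U_{k-2}$, so
$$
\int\mathcal B\,d\nu\le CR_0\,\omega(k-2)\le C(R_0/k)\,\epsilon_k.
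$$
Since $q$ varies by $O(e^{-2k})$ on $I_u$,
$$
\int\sum_n\mathcal K_n\,d\nu\le CR_0\Bigl(\int_\TT(1-q)+e^{-2k}\Bigr)\le CR_0\,\epsilon_k.
$$
If $u\in W_n$ has level $l$, then $L^{n+1}(u)\equiv P(z)$, so (\ref{eq:shadow}) gives $S_{2m}\ge S_{n+1}\ge l-C$ a.e.~on $I_u$. By Lemma \ref{moment} and (\ref{eq:excess}),
$$
\int\sum_n\mathcal D_n\,d\nu\le C\int_\TT(S_{2m}-R_0/3)_+\le Cm\,(e^{-cR_0/k}+\epsilon_k).
$$
Thus the right side of (\ref{eq:total}) has $\nu$-integral $O\bigl(ke^{-cR_0/k}+(R_0/k)\epsilon_k^{1-\varepsilon}\bigr)$.

\medskip

{\em Step 4. The choice of $k$.} Let $0<c_1<1$ be small and write $\mathcal E(c_1R_0)=e^{-D}$. As $e^{-u}\le\Omega(u)\le Cu^{-\alpha}$, we have $(\alpha/2)\log R_0\le D\le\sqrt{c_1R_0}$ for large $R_0$. Therefore, $k=\lceil2\sqrt{c_1}\,R_0/D\rceil$ is an admissible choice. The minimizer $k'$ in the definition of $\mathcal E(c_1R_0)$ satisfies $k'\le c_1R_0/D\le k/2$, so $\epsilon_k\le\Omega(k')\le e^{-D}$. If $c_1$ is small enough, then also $ke^{-cR_0/k}\le e^{-D}$.

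Consequently, the right side of (\ref{eq:total}) has integral $O(De^{-(1-\varepsilon)D})$. The numbers $De^{-\varepsilon D}$ are summable over the powers $R_0$ of 2. By the Borel-Cantelli lemma, for $\nu$ a.e.~$z$, the right side is eventually at most
$$
e^{-(1-2\varepsilon)D}\le\mathcal E(c_1R/2)^{1-2\varepsilon}.
$$
A Borel set which is null for every such $\nu$ has capacity zero. Taking a countable union over $\varepsilon$ and $I_0$ completes the proof. \qed

\section{Examples with a large error term}\label{sec:examples}

In this section, we prove Theorem \ref{sharp}. We build $\mu$ in stages and make a binary choice at each stage. The two options have noticeably different Lyapunov exponents, but their counting functions remain close for a long time. The error term must then be large for one of them.

\subsection{The construction}

Our examples have the form
\begin{equation}\label{eq:family}
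F(z)=z+1-\frac1z+\int_{(1,2)}\Bigl(\frac1{a-z}-\frac1{(a-1)z}\Bigr)\,d\tau(a),
\end{equation}
where $\tau\ge0$ is atomic. The second term of the integrand adds mass at the origin, and is there to keep the point 1 fixed.

Let $K\ge100$ be a constant, to be chosen at the end. Each stage is governed by an integer $k$. It is taken so large, in terms of $K$, $\alpha$ and the earlier stages, that the estimates below hold. In case (i), put $h=10$ and $s=k^{-1-\alpha}$. In case (ii), put $h=\lceil k^\alpha\rceil$ and $s=e^{-h}$. Set
$$
\ell_1=se^{-2h}, \qquad \ell=se^{-4h}\ge e^{-5k}, \qquad \delta=e^{-32k}, \qquad R=(h-1)k\le k^2,
$$
$$
x_0=1+\ell_1, \qquad J=[x_0-\ell,\,x_0+\ell], \qquad H=[1+3\ell_1/2,\,1+s].
$$
We require the later stages to lie in $[1,1+\ell_1/4]$. The present stage adds to $\tau$ an atom of mass $e^{2k}\delta^2$ at each point of $H\cap\delta\ZZ$. These atoms have total mass at most $e^{-30k}$, and they ensure that
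\begin{equation}\label{eq:heavy}
\im F(w)\ge e^k\im w, \qquad w\in H\times(0,\delta].
\end{equation}
The stage also adds one of the following two measures on $J$:
\begin{itemize}
\item The measure $\tau^1$ consists of $\lceil e^{Kk}\rceil$ equal and equally spaced atoms spanning $J$, of total mass $e^{-30k}$.
\item The measure $\tau^0\ge0$ is carried by at most $k^4+2$ of these points, and gives the same integrals as $\tau^1$ to $1,a,\dots,a^{k^4}$ and $1/(a-1)$. It exists by Carath\'eodory's theorem.
\end{itemize}
For all choices, $\Sigma\subset[0,2]$ is countable and compact, and $1\le\mu(\RR)\le2$. Apart from the neighbourhoods of 0 and 1, a stage contributes at most $\min(s,6e^{Kk-u})$ to $\omega(u)$. Therefore,
$$
\omega(u)\le Ce^{-u/2}+\sum_{\text{stages with }k>u/(2K)}s,
$$
which gives the required bound on $\Omega$. As we may assume that $\sum Kks\le1$, both $\Omega(0)$ and $\chi$ are bounded by absolute constants.

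Below, we fix a stage and a phase $\sigma$, and let $F^0,F^1$ be two examples which differ only in the choice made at this stage. (Superscripts 0 and 1 now refer to this choice.) We write $F$ for either of them, and put $I=[0,1]$ and $\mathbb B=D(2i,1)$. The constants $c,C$ are absolute. In particular, they do not depend on $K$.

\begin{lemma}\label{gap}
The Lyapunov exponents satisfy $\chi^1-\chi^0\ge Kk\ell$.
\end{lemma}

\begin{proof}
The two functions have the same mass at the origin. Deleting the atoms in $J$ from either one gives the same function, whose derivative on $J$ is at most 4. Adding $\tau^1$ raises the derivative on $J$ to at least $e^{(K-31)k}$. It therefore raises the Lyapunov exponent by at least $2\ell((K-31)k-\log4)$. On the other hand, an atom of mass $t$ raises the exponent by at most $\int_\RR\log(1+t/x^2)\,dx=2\pi\sqrt t$. Thus adding $\tau^0$ raises it by $O(k^2e^{-15k})$.
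\end{proof}

\subsection{Pre-images above $J$}

Along any orbit $(w_j)$ of $F$ in $\HH$, we have
\begin{equation}\label{eq:orbit-sum}
\sum_j\frac{\im w_j}{1+|w_j|^2}\le C.
\end{equation}
Indeed, each step raises the height by at least $\im w/|w|^2$, which bounds the sum over the points of height at most 10. Above that height, each step decreases $\arg w$ by at least $\im w/(2|w|^2)$.

By (\ref{eq:expansion}), a pre-image of $z\in\mathbb B$ of height at least $e^{-l}$, $l\ge1$, has generation at most $Cl$. Since $\int_{\mathbb B}\Gamma(z,w)\,dA(z)\le C\im w/(1+|w|^2)$, it follows from (\ref{eq:littlewood}) and (\ref{eq:orbit-sum}) that
\begin{equation}\label{eq:green-sum}
\int_{\mathbb B}\ \sum_{u\in\mathcal A(z),\ \im u\ge e^{-l}}\Gamma(u,\zeta)\,dA(z)\le Cl, \qquad \zeta\in\HH.
\end{equation}
The next lemma improves the bound $CR\ell$, which would follow directly from (\ref{eq:green-sum}), to $Ck\ell$.

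\begin{lemma}\label{few}
Let $\mathcal V(z)=\{v\in\mathcal A(z):|v-x_0|<4\ell,\ \im v\ge e^{-R}\}$. Then,
$$
\int_{\mathbb B}\ \sum_{v\in\mathcal V(z)}\im v\ dA(z)\le Ck\ell.
$$
\end{lemma}

\begin{proof}
Let $\zeta_0=x_0+i\ell$ and let $(\zeta_j)$ be its forward orbit. By (\ref{eq:green}), $\im v\le C\ell\,\Gamma(v,\zeta_0)$ on $\mathcal V(z)$. We therefore need to bound the integral of $\sum_v\Gamma(v,\zeta_0)$ by $Ck$.

The rational function formed from the earlier stages fixes 1 with a multiplier $a_0\in[2,2.1]$, and its derivative on $D(1,s)$ is $a_0+o(1/h)$. On $D(1,s)\cap\{\im\ge\ell\}$, it differs from $F$ by $O(e^{-24k})$. Hence
$$
\re\zeta_j-1\sim a_0^j\ell_1, \qquad \im\zeta_j\sim a_0^j\ell, \qquad 0\le j\le h.
$$
In particular, for $1\le j\le h$, the distance from $\re\zeta_j$ to $\RR\setminus H$ is at least $a_0^j\ell_1/5$.

Let $(v_j)$ be the forward orbit of $v\in\mathcal V(z)$. By (\ref{eq:heavy}) and the choice of $R$, one of the following three cases occurs. In each of them, we apply (\ref{eq:littlewood}) to the relevant iterate.

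(a) $v_j=z$ for some $j<h$. These points contribute at most $\sum_j\int_{\mathbb B}\Gamma(z,\zeta_j)\,dA\le C$.

(b) $v_h\in\mathcal A(z)$ and $\im v_h>\delta$. By (\ref{eq:green-sum}) with $\zeta=\zeta_h$, these points contribute at most $Ck$.

(c) For some $1\le j<h$, the point $u=v_j\in\mathcal A(z)$ has $\re u\notin H$ and $e^{-R}\le\im u\le\delta$. By (\ref{eq:green}),
$$
\Gamma(u,\zeta_j)\le Ce^{-2h}\,\Gamma(u,\re\zeta_j+ia_0^j\ell_1).
$$
By (\ref{eq:green-sum}), these points contribute at most $Che^{-2h}R\le Ck$.
\end{proof}

\subsection{Comparison of the counting functions}

\begin{lemma}\label{close}
The counting functions of the two examples satisfy
$$
\int_{\mathbb B}\bigl|\mathcal N_I^1(z,R)-\mathcal N_I^0(z,R)\bigr|\,dA(z)\le Ck\ell\,e^R.
$$
\end{lemma}

\begin{proof}
Let $F$ be one example and $\widetilde F$ the other. We discard a few of the points counted for $F$ and match the rest with points counted for $\widetilde F$. Put $\eta=e^{-k^3}$. Suppose that $w$ is counted for $F$, with $g(w)=z$.

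{\em Step 1. Discarded points.} We discard $w$ if its extended orbit up to $z$ meets $D(x_0,4\ell)$. By Lemmas \ref{apriori} and \ref{few}, the number of such points has integral at most $Ck\ell e^R$.

We also discard $w$ if $|g'(w)|<\eta$, or if $w$ lies within $\eta$ of the boundary of $I\times[e^{-R},1]$. An extended orbit visits $\mathbb B$ at most $C$ times, and $|g'(w)|\le Ce^R$ by the Schwarz lemma. After the change of variables $z=g(w)$, we see that the number of these points has integral at most $C(\eta^2+\eta e^{2R})$, which is negligible.

{\em Step 2. Matching.} Let $w$ be a remaining point and $|w'-w|\le\eta^2$. By the Schwarz lemma, the extended orbit from $w'$ to $g(w')$ avoids $D(x_0,2\ell)$. Outside this disk, we expand $1/(a-v)$ in powers of $a-x_0$. The equality of the moments of $\tau^0$ and $\tau^1$ gives
$$
|\widetilde F(v)-F(v)|\le2^{-k^4}/(1+|v|^2).
$$
Let $\widetilde g$ be the element of the semigroup of $\widetilde F$ with the same indices as $g$. By the Schwarz lemma and the triangle inequality,
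$$
d_\HH(\widetilde g(w'),g(w'))\le\sum_vd_\HH(\widetilde F(v),F(v)),
$$
where $v$ runs over the points traced by $g$ at $w'$. This estimate passes through $P$ and $\Psi$ by (\ref{eq:fatou}), because $\mu(\RR)$ is the same for both examples. The orbit has heights at least $e^{-R-1}$ and spans at most $CR$ generations. By (\ref{eq:orbit-sum}), the sum is at most $CRe^{2R}2^{-k^4}\le\eta^4$.

On $D(w,2\eta^2)$, we have $|g''|\le Ce^{2R}$. Hence $g$ is injective there, and $|g(w')-z|\ge\eta^3/2$ when $|w'-w|=\eta^2$. By Rouch\'e's theorem, $\widetilde g$ takes the value $z$ in $D(w,\eta^2)$, at a point which is counted for $\widetilde F$. For a given $g$, these disks are disjoint, and different maps $\widetilde g$ cannot send the same point to $z$. The matching is therefore injective. Exchanging the roles of $F$ and $\widetilde F$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
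By Lemma \ref{gap}, the main terms $\im z/\chi^0$ and $\im z/\chi^1$ differ by at least $cKk\ell$ on $\mathbb B$. By Lemma \ref{close}, $e^{-R}|\mathcal N_I^1-\mathcal N_I^0|\le Ck\ell$ on at least half of $\mathbb B$. We choose $K$ so that $cK\ge C+2$. At each point of this half, at least one of the two examples satisfies
\begin{equation}\label{eq:large}
\Bigl|e^{-R}\mathcal N_I(z,R)-\frac{\im z}\chi\Bigr|\ge k\ell.
\end{equation}
We now make the choices by independent fair coin tosses, and pick $(\sigma,z)$ uniformly from $[0,1]\times\mathbb B$. At each stage, (\ref{eq:large}) has probability at least $1/4$. Hence, with probability at least $1/4$, it holds at infinitely many stages. By Fubini's theorem, there is a sequence of choices for which this happens for a set of $(\sigma,z)$ of positive measure.

In case (i), $R=9k$ and $k\ell=e^{-40}k^{-\alpha}$. In case (ii), $h\sim R^{\alpha/(1+\alpha)}$ and $k\ell\ge e^{-5h}$. In both cases, $k\ell\gtrsim\Xi(R)$, as desired.
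\end{proof}

\end{document}
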